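\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{SzT}{Szeg\H{o} theorem}
\newtheorem*{BDT}{Bessonov--Denisov theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Dd}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\ph}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Weighted Szeg\H{o} theorem]{A weighted spectral Szeg\H{o} theorem on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
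\subjclass[2020]{42C05, 34L40, 34A55}
\keywords{Szeg\H{o} class, Canonical Hamiltonian system, Weighted entropy, Riccati equation, String equation}

\begin{abstract}
Let $\mu=w\,dx+\mu_s$ be the spectral measure of a canonical system with a $2\times2$ Hamiltonian. For every $p>1$, we give an explicit condition on the Hamiltonian that is necessary and sufficient for $\int_\R\frac{\log w(x)}{1+|x|^p}\,dx>-\infty$. The case $p=2$ was settled by Bessonov and Denisov. The criterion extends to even decreasing doubling weights and, in a less explicit form, to general continuous weights. In each case the weighted entropy lies between two constant multiples of the corresponding functional of the Hamiltonian. A criterion for Krein strings follows.
\end{abstract}
\maketitle

\section{Introduction}
In the theory of orthogonal polynomials, the integrability of the logarithm of a density can be read off from the recurrence coefficients, see \cite{Simon}.

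\begin{SzT}
Let $w$ be the density of a probability measure with infinite support on the unit circle, and let $\{\alpha_n\}$ be its recurrence coefficients. Then $\log w$ is integrable if and only if $\sum|\alpha_n|^2<\infty$.
\end{SzT}

On the real line, the recurrence is replaced by the canonical Hamiltonian system
\begin{equation}\label{cs}
JM'(t,z)=z\Hh(t)M(t,z),\quad M(0,z)=I,\qquad
J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\quad
\Hh=\left(\begin{smallmatrix}h_1&h\\h&h_2\end{smallmatrix}\right).
\end{equation}
The Hamiltonian $\Hh\ge0$ has real entries in $L^1_{\rm loc}(\R_+)$. We assume throughout that $\Hh$ is \emph{singular}, that is, $\trace\Hh\notin L^1(\R_+)$. We also assume that it is \emph{proper}: no nonzero constant vector is annihilated by $\Hh$ almost everywhere on a ray $(a,\infty)$. This costs no generality, since otherwise the spectrum is discrete and all logarithmic integrals below equal $-\infty$.

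For $z\in\C^+$ there is exactly one number $m(z)$ such that $u=M(\cdot,z)(-m(z),1)^\top$ satisfies $\int_0^\infty u^*\Hh u\,dt<\infty$. The Weyl--Titchmarsh function $m$ has the form
\[
m(z)=\frac1\pi\int_\R\Bigl(\frac1{x-z}-\frac{x}{1+x^2}\Bigr)d\mu(x)+bz+a,\qquad b\ge0,\quad a\in\R,
\]
and $\mu=w\,dx+\mu_s$ is the spectral measure of $\Hh$. By de Branges' theorem, every measure with $\int(1+x^2)^{-1}d\mu<\infty$ and $w\ne0$ arises in this way, see \cite{Rom}. For $\Delta=[a,b]$, put $\Omega(\Delta)=\Omega(a,b)=\int_a^b\Hh(t)\,dt$. The next result was obtained in \cite{BD1} for even measures, with a weaker lower bound, and in \cite{BD2} in the form stated.

\begin{BDT}
We have $\int_\R\frac{\log w}{1+x^2}\,dx>-\infty$ if and only if $\sqrt{\det\Hh}\notin L^1(\R_+)$ and
\[
\widetilde\K=\sum_{n\ge0}\bigl(\det\Omega(\eta_n,\eta_{n+2})-4\bigr)<\infty,\qquad
\eta_n=\min\Bigl\{t:\int_0^t\sqrt{\det\Hh}=n\Bigr\}.
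\]
Moreover, $c_1\K\le\widetilde\K\le c_2\K e^{c_2\K}$, where $\K=\log\Im m(i)-\frac1\pi\int_\R\frac{\log w}{1+x^2}\,dx$.
\end{BDT}

Our goal is to replace the Poisson weight $(1+x^2)^{-1}$ by a general one. The points $\eta_n$ are not suitable for this. For example, the Hamiltonian of $e^{-x^2}dx$ has zero determinant, while the logarithmic integral with the weight $(1+x^4)^{-1}$ converges.

\medskip

Call a weight $\rho\ge0$ \emph{admissible} if $\int_\R\rho\log(2+(1+x^2)\rho)\,dx<\infty$. The weight $(1+|x|^p)^{-1}$ is admissible exactly when $p>1$. Put
\[
\lambda(a,b)=\log\frac{|a-\bar b|^2}{4\Im a\,\Im b},\qquad a,b\in\C^+,
\]
and define the weighted entropy by
\[
\K_\rho=\int_\R\Lambda(x)\rho(x)\,dx,\qquad
\Lambda(x)=\lambda(m(x+i0),i)=\log\frac{|m(x+i0)+i|^2}{4w(x)}\in[0,+\infty].
\]
For admissible $\rho$, we have $\int\rho\log w\,dx>-\infty$ if and only if $\K_\rho<\infty$ (Lemma \ref{adm}). If $m(i)=i$ and $\rho=(1+x^2)^{-1}$, then $\K_\rho=\pi\K$.

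Extend $\Hh$ to $t<0$ by the identity matrix. A positive multiple of it would do as well, because nothing below depends on the parametrization of the $t$-axis. Define an increasing sequence $\{t_n\}_{n\in\Z}$ by
\[
t_0=0,\qquad t_{n+1}=\min\{t>t_n:\ \det\Omega(t_n,t)=1\}.
\]
These points exist because $\Hh$ is singular and proper, and $t_n\to\pm\infty$ as $n\to\pm\infty$. We call $[t_n,t_{n+1}]$ a \emph{block} and $\Delta_n=[t_n,t_{n+2}]$ a \emph{double block} of $\Hh$. Put
\[
D_n=\det\Omega(\Delta_n)\ge4,\qquad \Dd(\Hh)=\sum_{n\ge-1}\log\frac{D_n}4 .
\]
The same construction for $2^j\Hh$ uses the finer blocks on which $\det\int\Hh=4^{-j}$.

\begin{Thm}\label{t1}
Let $1<p<3$. Then $\int_\R\frac{\log w(x)}{1+|x|^p}\,dx>-\infty$ if and only if
\[
\widetilde\K_p(\Hh)=\sum_{j\ge0}2^{-j(p-1)}\,\Dd(2^j\Hh)<\infty .
\]
Moreover, $c_p\K_\rho\le\widetilde\K_p(\Hh)\le C_p\K_\rho$ for $\rho=(1+|x|^p)^{-1}$, with positive constants depending only on $p$.
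\end{Thm}

For $p=2$ this describes the same class of Hamiltonians as the Bessonov--Denisov theorem, by a series whose comparison with the entropy has no exponential factor.

To reach all $p>1$, we use iterated integrals of $\Hh$. Let $\Omega=\Omega(\Delta)$ be invertible. Define functions $\tau\ge0$ and $\sigma$ on $\Delta$ by
\[
\widehat\Hh=\Omega^{-1/2}\Hh\,\Omega^{-1/2}=\begin{pmatrix}\tau+\Re\sigma&\Im\sigma\\ \Im\sigma&\tau-\Re\sigma\end{pmatrix}.
\]
Then $|\sigma|\le\tau$, $\int_\Delta\tau=1$, and $\int_\Delta\sigma=0$. Starting from a constant $f_0\in\C$, integrate successively
\begin{equation}\label{rec}
f_1'=\sigma+2\tau f_0+\bar\sigma f_0^2,\qquad
f_{l+1}'=2\tau f_l+\bar\sigma\sum_{\nu=0}^lf_\nu f_{l-\nu},\quad l\ge1 .
\end{equation}
For an integer $k\ge1$, define the \emph{oscillation number} of order $k$ and the corresponding sum:
\[
\gamma_k(\Delta)=\min\,\max_{1\le l\le k}\|f_l\|_{L^\infty(\Delta)}^{1/l},\qquad
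\G_k(\Hh)=\sum_{n\ge-1}\gamma_k(\Delta_n)^{2k}\log D_n .
\]
The minimum is over $k+1$ complex numbers, namely $f_0$ and the constants of integration. Thus $\gamma_k(\Delta)$ depends only on the restriction of $\Hh$ to $\Delta$. The following theorem is the main result of the paper.

\begin{Thm}\label{t2}
Let $p>1$, and let $k$ be an integer with $p<2k+1$. Then $\int_\R\frac{\log w(x)}{1+|x|^p}\,dx>-\infty$ if and only if
\begin{equation}\label{main}
\sum_{j\ge0}2^{-j(p-1)}\,\G_k(2^j\Hh)<\infty .
\end{equation}
More generally, let $\rho$ be an even admissible weight, non-increasing on $(0,\infty)$, such that $\rho(x)\le As^p\rho(sx)$ for all $x>0$ and $s\ge1$. Then
\begin{equation}\label{gen}
c\,\K_\rho\le\sum_{j\in\Z}2^j\bigl(\rho(2^j)-\rho(2^{j+1})\bigr)\G_k(2^j\Hh)\le C\,\K_\rho,
\end{equation}
where $c,C>0$ depend only on $A,p,k$.
\end{Thm}

Every $p>1$ is covered by taking $k$ large. For each $k$, the range $p<2k+1$ is sharp, see Proposition \ref{sharp}.

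For weights that are not monotone, or decay faster than any power, we use the Riccati equation
\begin{equation}\label{ric}
\psi'=-z(h_1\psi^2-2h\psi+h_2).
\end{equation}
A \emph{chain} is a sequence of solutions $\psi_n(t,z)$, $n\in\Z$, of \eqref{ric} with the following properties. The function $\psi_n$ is defined for $t\in[t_n,t_{n+1}]$ and $|z|<1/4$, is analytic in $z$, and takes values in $\C^+$. For all sufficiently negative $n$, we have $\psi_n\equiv i$. Put
\[
\B(\Hh)=\inf_{\text{chains}}\ \sum_{n\in\Z}\ \sup_{|z|<1/4}\lambda\bigl(\psi_{n-1}(t_n,z),\psi_n(t_n,z)\bigr).
\]
We refer to the $n$-th term as the \emph{cost} of the jump at $t_n$. For $x\in\R$ and $R>0$, let $\Hh_{x,R}=R\,M(\cdot,x)^\top\Hh\,M(\cdot,x)$.

Let $\rho$ be positive and continuous on an open set $U$, and zero outside $U$. A sequence $(x_\nu,R_\nu)$, $x_\nu\in U$, is \emph{adapted} to $\rho$ if
\begin{itemize}
\item the intervals $|x-x_\nu|\le R_\nu/8$ cover $U$;
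\item the intervals $|x-x_\nu|\le8R_\nu$ have bounded overlap, and on each of them $\rho(x_\nu)/2\le\rho\le2\rho(x_\nu)$.
\end{itemize}

\begin{Thm}\label{t3}
There are absolute constants $c,C>0$ such that
\begin{equation}\label{loc}
c\int_{-1/8}^{1/8}\Lambda\,dx\le\B(\Hh)\le C\int_{-8}^8\Lambda\,dx .
\end{equation}
Every weight $\rho$ as above has an adapted sequence. For each such sequence, $\K_\rho$ is comparable to $\sum_\nu R_\nu\rho(x_\nu)\B(\Hh_{x_\nu,R_\nu})$, with constants depending only on the overlap. In particular, for admissible $\rho$ this series converges if and only if $\int\rho\log w\,dx>-\infty$.
\end{Thm}

This criterion is less explicit than the first two, since the infimum defining $\B$ is over an infinite-dimensional set.

\medskip

Finally, consider a Krein string of length $L\le\infty$ with mass distribution $\M$, where $L+\M(L-)=\infty$. If $L=\infty$, assume that $\M$ is not eventually constant. Complete the graph of $\M$ to a curve starting at $(0,0)$ by adding vertical segments at the jumps. For $j\ge0$, let $(x_{n,j},\M_{n,j})$, $n\ge0$, be the successive points of this curve, beginning with $(0,0)$, such that $(x_{n+1,j}-x_{n,j})(\M_{n+1,j}-\M_{n,j})=4^{-j}$.

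\begin{Thm}\label{t4}
Let $v$ be the density of the spectral measure of the string, and let $1<p<3$. Then $\int_0^\infty\frac{\log v(x)}{\sqrt x\,(1+x^{p/2})}\,dx>-\infty$ if and only if
\[
\sum_{j\ge0}2^{-j(p-1)}\sum_{n\ge0}\log\Bigl(4^{j-1}(x_{n+2,j}-x_{n,j})(\M_{n+2,j}-\M_{n,j})\Bigr)<\infty .
\]
\end{Thm}

\noindent{\bf Historical remarks.}
The closest earlier results are those of \cite{BD1,BD2}; the proofs below do not use the Bessonov--Denisov theorem. Damanik, Eichinger, and Yuditskii \cite{DEY} found an exact sum rule for the integral of $\Lambda$ against the Poisson weight. Eckhardt and Kostenko \cite{EK} obtained spectral characterizations for generalized strings from trace formulas. For Jacobi matrices and orthogonal polynomials, special weights have been studied by sum rules, see \cite{KS,NPVY,Simon}. Yan's counterexample \cite{Yan} to the Lukic conjecture shows that the coefficient conditions for higher-order weights are delicate.

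Several of our tools come from elsewhere. Partitions by the size of $\det\Omega$ were used by Langer, Reiffenstein, and Woracek \cite{LRW} to study eigenvalue distribution. Lemma \ref{block} is a simple form of the estimates of Weyl functions in \cite{LPW,Rei}. The numbers $\gamma_k$ are modelled on the $\beta$-numbers of Jones \cite{Jones} and on Dorronsoro's local polynomial approximation \cite{Dor}. Proposition \ref{upper} adapts the method of approximate diagonalization at complex energies developed by Denisov \cite{Den}, see also \cite{Killip,LL}. Proposition \ref{lower} is a quantitative relative of Remling's theorem on reflectionless limits \cite{Rem}. Its proof rests on Glaeser's observation \cite{Gl} that a nonnegative function with bounded Hessian controls the square of its gradient.

\medskip
\noindent{\bf The structure of the paper.}
Section 2 collects properties of the Riccati equation. In Section 3 we bound the entropy of an interval from below and from above. Theorems \ref{t2} and \ref{t3} are proved in Section 4, and Theorem \ref{t1} in Section 5. Section 6 deals with strings. Four auxiliary lemmas are proved in the Appendix.

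\medskip
\noindent{\bf Notation.}
We write $y=\Im z$, $\D_R=\{|z|<R\}$, and $\D_R^+=\D_R\cap\C^+$. The relation $f\lesssim g$ means $f\le Cg$, and $f\sim g$ means $f\lesssim g\lesssim f$. The constants never depend on $\Hh$, but may depend on the fixed parameters $k,p,A,K$ of a statement. We use the convention $0\cdot\infty=0$.

\section{Riccati equation of a canonical Hamiltonian system}
Let $d$ be the hyperbolic metric on $\C^+$, with length element $|d\psi|/\Im\psi$. Let $\ph(a,b)=|a-b|/|a-\bar b|=\tanh(d(a,b)/2)$ be the pseudohyperbolic metric. Then
\[
\lambda=-\log(1-\ph^2)=2\log\cosh(d/2)\sim\min(d,d^2).
\]
The \emph{Cayley transform} of $\psi$ is $(\psi-i)/(\psi+i)$. The Cayley transforms of $a$ and $b$ differ by at most $2\ph(a,b)$.

For nonzero $u,v\in\C^2$, put
\[
[u]=-\frac{u_1}{u_2},\qquad Q(u)=\Im(\bar u_1u_2),\qquad W(v,u)=v_1u_2-v_2u_1 .
\]
Thus $Q(u)=|u_2|^2\Im[u]$ and $W(v,u)=u_2v_2([u]-[v])$. If $Q(u)>0\ge Q(v)$, then
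\begin{equation}\label{vec}
|u|^2=2Q(u)\cosh d([u],i),\qquad |W(v,u)|\ge Q(u)|v|/|u| .
\end{equation}
For the inequality, write $u=\alpha v+r$ with $r\perp v$. Then $|W(v,u)|=|v||r|$ and $Q(u)\le Q(u)-Q(\alpha v)\le|r||u|$.

If $Ju'=z\Hh u$, then $[u]$ solves \eqref{ric} and
\begin{equation}\label{flux}
Q(u)'=-y\,u^*\Hh u .
\end{equation}
Solutions of \eqref{ric} are always understood as such quotients. So the flow of \eqref{ric} consists of M\"obius maps, which are isometries of $\C^+$ for real $z$. On the negative half-axis the flow fixes $\pm i$.

For $S\in SL(2,\R)$, the substitution $\Hh\mapsto S^\top\Hh S$, $u\mapsto S^{-1}u$ will be called a change of \emph{frame}. It preserves the system, $Q$, $W$, and $\det\Omega$, and it acts on $[u]$ by an isometry. The \emph{frame of $\Delta$} is given by $S=(\det\Omega)^{1/4}\Omega^{-1/2}$ with $\Omega=\Omega(\Delta)$. Denote by $\omega(\Delta)\in\C^+$ the point that becomes $i$ in this frame. Equivalently, $\omega(\Delta)=[u]$ where $u^\top\Omega u=0$ and $Q(u)>0$. Put $\omega_n=\omega([t_n,t_{n+1}])$.

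In the frame of $\Delta$, the Cayley transform $f$ of a solution of \eqref{ric} satisfies
\begin{equation}\label{disc}
f'=\zeta(\sigma+2\tau f+\bar\sigma f^2),\qquad\zeta=-iz\sqrt{\det\Omega(\Delta)} .
\end{equation}
Hence \eqref{rec} are the equations for the Taylor coefficients of $f$ in $\zeta$. For $\Delta=[a,b]$, put
\[
\beta(\Delta)=\max_{t\in\Delta}\Bigl|\int_a^t\sigma\Bigr|\le\frac12 .
\]
This is half of the largest gap between the two eigenvalues of $\Omega(\Delta)^{-1}\Omega(a,t)$, so it does not depend on the frame.

\begin{Lem}\label{elem}
{\rm(a)} In \eqref{rec} we always have $|f_0|\le\|f_1\|_\infty$. Moreover, $\gamma_1\le\gamma_k\le1$ and $\gamma_1\le\beta\le5\gamma_1$.

{\rm(b)} The solution of \eqref{ric} with $\psi(t_n,z)=\omega_n$ stays in $\C^+$ and satisfies $\ph(\psi,\omega_n)\le1/3$ for $t\in[t_n,t_{n+1}]$, $z\in\D_{1/4}$.

{\rm(c)} For a double block $\Delta_n$, put $s_n=s(\Delta_n)=|\int_{t_n}^{t_{n+1}}\sigma|$. The integral of $\tau$ over each of its two blocks is $1/2$. The point $\omega(\Delta_n)$ is the hyperbolic midpoint of $\omega_n$ and $\omega_{n+1}$, and
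\[
\log(D_n/4)=-\log(1-4s_n^2)=\lambda(\omega_n,\omega_{n+1}).
\]
\end{Lem}
\begin{proof}
We have $f_1(b)-f_1(a)=2f_0$. This gives the first claim and shows that the minimum defining $\gamma_k$ is attained. If all constants in \eqref{rec} are zero at $a$, then $|f_l(t)|\le(\int_a^t\tau)^l$ by induction. This proves $\gamma_k\le1$ and (b), and the same choice gives $\gamma_1\le\beta$. Integrating the first equation in \eqref{rec}, we get $\beta\le4\gamma_1+\gamma_1^2$.

In (c), the matrix $X=\int_{t_n}^{t_{n+1}}\widehat\Hh$ satisfies $\det X=\det(I-X)=1/D_n$. Hence $\trace X=1$, and the eigenvalues of $X$ are $\frac12\pm s_n$. After a rotation that diagonalizes $X$, the points $\omega_n,\omega_{n+1}$ become $i\bigl(\frac{1-2s_n}{1+2s_n}\bigr)^{\pm1/2}$. This gives (c).
\end{proof}

\begin{Lem}\label{block}
Let $1\le\det\Omega(a,b)\le K$ and $|z|\le8$. In the frame of $[a,b]$, every nonzero solution of $Ju'=z\Hh u$ satisfies $|u(t)|\sim|u(a)|$ on $[a,b]$. If $y>0$ and $Q(u(b))\ge0$, then
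\[
\cosh d([u(a)],i)\lesssim1/y,\qquad Q(u(b))\le(1-cy)\,Q(u(a)),
\]
where $c=c(K)>0$. The map $[u(b)]\mapsto[u(a)]$ is a contraction of $(\C^+,d)$ with constant $1-cy$.
\end{Lem}
\begin{proof}
In this frame $\int_a^b\trace\Hh\le2\sqrt K$, so the first claim follows from Gronwall's inequality. Let $V=\int_a^bu^*\Hh u$. Since $|\Hh u|^2\le\trace\Hh\cdot u^*\Hh u$, we have $|u(t)-u(a)|\lesssim\sqrt V$. Therefore
\[
|u(a)|^2\le\int_a^bu(a)^*\Hh(t)u(a)\,dt\lesssim V.
\]
By \eqref{flux}, $Q(u(a))-Q(u(b))\gtrsim y|u(a)|^2$. Both estimates now follow from \eqref{vec}. The transfer matrix has determinant one, so the hyperbolic derivative of $[u(b)]\mapsto[u(a)]$ equals $Q(u(b))/Q(u(a))$.
\end{proof}

From now on $u(t,z)=M(t,z)(-m(z),1)^\top$ is the Weyl solution. Then $m_t(z)=[u(t,z)]$ is the Weyl--Titchmarsh function of $\Hh(t+\cdot)$. By Lemma \ref{block}, it maps $\C^+$ into $\C^+$, and $d(m_{t_n}(i),\omega_n)\lesssim1$. Put
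\[
\ell(t)=-\log Q(u(t,i)),\qquad t\in\R .
\]
This function is continuous and non-decreasing. By Lemma \ref{block},
\begin{equation}\label{sep}
\det\Omega(a,b)\ge1\quad\Longrightarrow\quad\ell(b)-\ell(a)\gtrsim1 .
\end{equation}
By \eqref{ric} and \eqref{flux}, the hyperbolic speed of $t\mapsto m_t(i)$ is $|u^\top\Hh u|/Q(u)\le\ell'$. Together with Lemma \ref{elem}(c), this gives
\begin{equation}\label{Dl}
\log D_n\sim1+d(\omega_n,\omega_{n+1})\lesssim1+\ell(t_{n+1})-\ell(t_n).
\end{equation}

The proofs of the next four lemmas are in the Appendix. In the last three, $0<R'<R$, and the constants depend on $R$ and $R'$.

\begin{Lem}\label{adm}
If $\rho$ is admissible, then $\int\rho\log^+w\,dx<\infty$, and $\int\rho\log w\,dx>-\infty$ if and only if $\K_\rho<\infty$.
\end{Lem}

\begin{Lem}\label{harm}
Let $V$ be harmonic in $\D_R^+$ with $|V|\le By^{-5}$. For every smooth $\phi$ supported in $[-R',R']$, the limit $\langle V,\phi\rangle=\lim_{y\to0+}\int V(x+iy)\phi(x)\,dx$ exists, and $|\langle V,\phi\rangle|\lesssim B\|\phi\|_{C^6}$.
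\end{Lem}

\begin{Lem}\label{remove}
If $g$ is analytic in $\D_R$ and $|g|\le B|y|^{-8}$, then $|g|\lesssim B$ in $\D_{R'}$. If $F_1,F_2:\D_R\to\C^+$ are analytic and $\ph(F_1,F_2)\le B|y|^{-8}$, then $\ph(F_1,F_2)\lesssim B$ in $\D_{R'}$.
\end{Lem}

\begin{Lem}\label{stab}
For every $A\ge1$ there is $\delta_0>0$ with the following property. Let $q:\D_R\to\C^2$ be analytic, with $|q|\le A$ and $Q(q(z_0))\ge1/A$ at some point $z_0\in\D_{R'}$. Suppose that $\xi:\D_R\setminus\R\to\C^2$ satisfies
\[
|\xi|\ge1/A,\qquad Q(\xi)>0,\qquad|q-\xi|\le\delta|y|^{-8},
\]
where $\delta\le\delta_0$. Then $[q]$ is an analytic map of $\D_{R'}$ into $\C^+$. In this disc, $d([q],i)\lesssim1$ and $\ph([q],[\xi])\lesssim\delta|y|^{-8}$.
\end{Lem}

\section{Some estimates of the local entropy}
Put $E(\Hh)=\int_{-8}^8\Lambda\,dx$. The Weyl--Titchmarsh function of $2^j\Hh$ is $m(2^jz)$, so
\[
E(2^j\Hh)=2^{-j}\int_{|x|\le2^{j+3}}\Lambda\,dx .
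\]

\subsection{A lower bound for the entropy}
Let $v(t,z)=M(t,z)(i,1)^\top$. We have $[v]=-i$ for $t\le0$. By \eqref{flux}, $Q(v)<0$ for all $t$ when $y\ge0$. Define
\[
\Psi_t(z)=m_t(z)\quad(y>0),\qquad\Psi_t(z)=\overline{[v(t,\bar z)]}\quad(y<0).
\]
Then $\Psi_t:\C\setminus\R\to\C^+$ is analytic in $z$ and solves \eqref{ric} in $t$. Its failure to continue across the real axis is measured by
\[
\eps(t)=\eps_\Hh(t)=\min_F\ \sup_{z\in\D_2\setminus\R}|y/2|^8\,\ph\bigl(F(z),\Psi_t(z)\bigr)\le1,
\]
where $F$ runs over the analytic maps $\D_2\to\C^+$. If the infimum is less than one, it is attained by Montel's theorem. Otherwise every $F$ attains it.

\begin{Prop}\label{lower}
If $r_1<\dots<r_N$ and $\ell(r_{n+1})-\ell(r_n)\ge2$ for all $n$, then $\sum_n\eps(r_n)^2\lesssim E(\Hh)$.
\end{Prop}
\begin{proof}
Assume that $E=E(\Hh)<\infty$. Vectors and matrices attached to the point $r_n$ are written in a frame in which $m_{r_n}(i)=i$. Their norms are taken in that frame.

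\emph{Step 1: a perturbed system.} Let $X_n$ be real traceless matrices with $\|X_n\|\le c_0$, where $c_0$ is a small absolute constant. For $\theta\in[0,1]^N$, consider solutions of $J\xi'=z\Hh\xi$ with the jumps
\[
\xi(r_n-)=e^{\theta_nX_n}\xi(r_n+).
\]
The jumps preserve $Q$ and $W$. Let $u^\theta$ be the solution equal to $u$ for $t>r_N$, and let $v^\theta$ be the solution equal to $v$ for $t<r_1$. For $y>0$ we have $Q(u^\theta)>0>Q(v^\theta)$. So $W^\theta(z)=W(v^\theta,u^\theta)$ is nonzero, and it does not depend on $t$.

We claim that $\ph([u^\theta(t,i)],m_t(i))\le1/2$ for all $t$. Between the jumps, this distance does not increase as $t$ decreases. If it is at most $1/4$ at $r_n+$, then it is at most $1/2$ at $r_n-$, because $c_0$ is small. In Cayley coordinates, the flow from $r_n$ to $r_{n-1}$ at $z=i$ has the form $f\mapsto\alpha f/(1-\alpha'f)$, where $|\alpha'|\le1$ and $|\alpha|=e^{\ell(r_{n-1})-\ell(r_n)}\le e^{-2}$. It maps $\{|f|\le1/2\}$ into $\{|f|\le1/4\}$. The claim follows by downward induction.

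By the Schwarz--Pick lemma in the variable $z$, the claim gives
\begin{equation}\label{near}
\exp d\bigl([u^\theta(t,z)],m_t(i)\bigr)\lesssim1/y,\qquad z\in\D_8^+ .
\end{equation}
When $[\xi]$ moves by a hyperbolic distance $d$, the ratio $\xi^*\Hh\xi/Q(\xi)$ changes by a factor of at most $e^d$. Indeed, $\Hh(t)$ is a sum of real nonnegative matrices of rank one, and for each of them the ratio equals $1/\Im[\xi]$ in a suitable frame. Thus \eqref{flux} and \eqref{near} imply $-(\log Q(u^\theta))'\gtrsim y^2\ell'$.

Write $u_n=u^\theta(r_n-,z)$ and $v_n=v^\theta(r_n-,z)$. Using \eqref{vec}, we obtain for $z\in\D_8^+$ and $l\ge n$:
\begin{equation}\label{three}
|u_n|^2\lesssim\frac{Q(u_n)}y,\qquad|W^\theta|\gtrsim y|u_n||v_n|,\qquad Q(u_l)\le e^{-cy^2(l-n)}Q(u_n).
\end{equation}

\emph{Step 2: expansion to second order.} The vector $v_n$ depends only on $\theta_1,\dots,\theta_{n-1}$. Hence
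\[
\partial_{\theta_n}\log W^\theta=\frac{W(v_n,X_nu_n)}{W(v_n,u_n)} .
\]
Let $l\ge n$, and write $X_lu_l=\alpha u_l+\alpha'v_l$, so that $\alpha'=-W(u_l,X_lu_l)/W^\theta$. Then $\partial_{\theta_l}u_n=\alpha u_n+\alpha'v_n$, and therefore
\[
\partial_{\theta_l}\partial_{\theta_n}\log W^\theta=-\frac{W(u_l,X_lu_l)\,W(v_n,X_nv_n)}{(W^\theta)^2}.
\]
By \eqref{three}, the modulus of this expression is $\lesssim y^{-3}e^{-cy^2(l-n)}\|X_n\|\|X_l\|$.

Let $\Pi_n(z)$ be the projection onto $u(r_n,z)$ along $v(r_n,z)$. Put $T_n=\Re\Pi_n-\frac12I$, with the real part taken entrywise. The matrix $T_n$ is real, traceless, and harmonic in $z$. By \eqref{three}, $\|\Pi_n\|\lesssim1/y$. Write $\mathbf 1=(1,\dots,1)$. Taylor's formula and summation over $n,l$ give
\begin{equation}\label{taylor}
\Bigl|\log\bigl|W^{\mathbf 1}/W^0\bigr|-\sum_n\trace(X_nT_n)\Bigr|\lesssim y^{-5}\sum_n\|X_n\|^2,\qquad z\in\D_8^+ .
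\end{equation}

\emph{Step 3: positivity on the real axis.} Put $\xi^\theta(z)=v^\theta(r_N+,z)$. This vector is entire, $Q(\xi^\theta)<0$ for $y\ge0$, and $Q(\xi^\theta)=-1$ on $\R$. We have
\[
\frac{W^{\mathbf 1}}{W^0}=\frac{\xi_2^{\mathbf 1}}{\xi_2^0}\cdot\frac{m_{r_N}-[\xi^{\mathbf 1}]}{m_{r_N}-[\xi^0]} .
\]
The first factor is analytic and nonzero in the closed upper half-plane. The functions $m_{r_N}-[\xi^\theta]$ have positive imaginary part, so their logarithms, divided by $z+i$, belong to $H^2(\C^+)$. Hence $\log|W^{\mathbf 1}/W^0|$ converges to its boundary values in $L^1_{\rm loc}(\R)$.

For almost all $x\in[-8,8]$ we have $\Lambda(x)<\infty$ and
\[
2\log\bigl|W^{\mathbf 1}/W^0\bigr|=\lambda\bigl(m_{r_N},\overline{[\xi^{\mathbf 1}]}\bigr)-\lambda\bigl(m_{r_N},\overline{[\xi^0]}\bigr)\ge-\Lambda(x).
\]
Indeed, the first term is nonnegative, and the second equals $\lambda(m,i)$ because the flow is isometric for real $z$.

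Let $\phi\ge0$ be smooth and supported in $[-7,7]$, with $\|\phi\|_{C^6}\le1$. By \eqref{taylor} and Lemma \ref{harm},
\[
-\frac E2\le\sum_n\trace\bigl(X_n\langle T_n,\phi\rangle\bigr)+C\sum_n\|X_n\|^2,\qquad\|\langle T_n,\phi\rangle\|\lesssim1 .
\]
Choose $X_n=-c\langle T_n,\phi\rangle^\top$ with a small absolute $c>0$. This gives $\sum_n\|\langle T_n,\phi\rangle\|^2\lesssim E$. A real function supported in $[-6,6]$ becomes nonnegative after we add a multiple of a fixed cutoff function. Therefore
\begin{equation}\label{grad}
\sum_n\|\langle T_n,\phi\rangle\|^2\lesssim E\,\|\phi\|_{C^6}^2
\end{equation}
for all smooth complex $\phi$ supported in $[-6,6]$.

\emph{Step 4: removal of the jump.} For $y<0$, put $\Pi_n(z)=I-\overline{\Pi_n(\bar z)}$. In both half-planes, $\Pi_n(z)$ is a projection onto the line $\{[\xi]=\Psi_{r_n}(z)\}$, and $Q\le0$ on its kernel. The distributional boundary values of $\Pi_n$ from above and from below differ by $2T_n$.

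Fix a smooth function $\chi$ supported in $[-6,6]$ and equal to one on $[-5,5]$. Put
\[
C_n(z)=\frac1{\pi i}\Bigl\langle T_n,\frac{\chi}{\cdot-z}\Bigr\rangle,\qquad
\delta_n^2=\iint_{\D_{10}}|y|^{14}\|C_n(z)\|^2\,dx\,dy .
\]
By \eqref{grad}, $\sum\delta_n^2\lesssim E$. The mean value inequality on discs of radius $|y|/2$ gives $\|C_n\|\lesssim\delta_n|y|^{-8}$ in $\D_5$. The function $\Pi_n-C_n$ has polynomial growth in $1/|y|$, and its two boundary values on $(-5,5)$ coincide. So it extends analytically to $\D_5$, see \cite[Section 3.1]{Hor}.

It remains to show that $\eps(r_n)\lesssim\delta_n$. Since $\eps\le1$, we may assume that $\delta_n$ is small. Put $e=(-i,1)^\top$, $\xi=\Pi_ne$, and $q=(\Pi_n-C_n)e$. We have $Q(e)=1$ and $Q(e-\xi)\le0$. Hence $|\xi|\gtrsim1$, and $[\xi]=\Psi_{r_n}$. By Lemma \ref{remove}, $|q|\lesssim1$ in $\D_4$. Also $\xi(i)=e$, so $Q(q(i))\gtrsim1$. Lemma \ref{stab} with $R=4$, $R'=2$ shows that $F=[q]$ gives $\eps(r_n)\lesssim\delta_n$.
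\end{proof}

\begin{Lem}\label{prop}
For every $K\ge1$ there is $\eps_K>0$ with the following property. Suppose that $1\le\det\Omega(a,b)\le K$ and $\eps(a)\le\eps_K$. Let $F$ be a minimizer for $\eps(a)$, and let $\psi$ solve \eqref{ric} with $\psi(a,\cdot)=F$. Then $\psi(t,\cdot)$ maps $\D_{3/2}$ into $\C^+$ for every $t\in[a,b]$, and in this disc
\[
d\bigl(\psi(t,z),\omega([a,b])\bigr)\lesssim1,\qquad\ph\bigl(\psi(t,z),\Psi_t(z)\bigr)\lesssim\eps(a)|y|^{-8}.
\]
Moreover, $\ell(b)-\ell(a)\lesssim1$.
\end{Lem}
\begin{proof}
Work in the frame of $[a,b]$. By Lemma \ref{block}, $d(m_a(i),i)\lesssim1$. If $\eps_K\le2^{-9}$, then $d(F(i),i)\lesssim1$, and $d(F(0),i)\lesssim1$ by the Schwarz--Pick lemma.

For $\alpha\in\C^+$, put $e(\alpha)=(-\alpha,1)^\top/(\alpha+i)$. Then $|e(\alpha)|\sim1$ and $|e(\alpha)-e(\alpha')|\lesssim\ph(\alpha,\alpha')$. The transfer matrix $Y(z)$ from $a$ to $t$ and its inverse are bounded in $\D_2$, and $Y(0)=I$. Apply Lemma \ref{stab} with $q=Ye(F)$, $\xi=Ye(\Psi_a)$, and $z_0=0$. This gives both estimates.

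If $\eps_K$ is small enough, these estimates at $z=i$ imply $d(m_b(i),i)\lesssim1$. Thus $Q(u(b,i))\sim|u(b,i)|^2\sim|u(a,i)|^2\ge Q(u(a,i))$.
\end{proof}

\begin{Lem}\label{sums}
Let $\Delta_n$ be the double blocks of $\Hh$. For $j\ge0$, put $\eps_{j,n}=\sup_{t\in\Delta_n}\eps_{2^j\Hh}(t)$. Then, with an absolute constant $C$,
\[
\sum_n\eps_{j,n}^2\lesssim E(2^j\Hh),\qquad\sum_n(\log D_n-C)_+\lesssim E(\Hh).
\]
\end{Lem}
\begin{proof}
Choose one point in each $\Delta_n$. By \eqref{sep} for $2^j\Hh$, these points split into a bounded number of sequences to which Proposition \ref{lower} applies. This proves the first estimate.

By Lemma \ref{prop} with $K=1$, there is $C_1\ge2$ such that $\eps(a)>\eps_1$ whenever $a\in[t_n,t_{n+1}]$ and $\ell(a)<\ell(t_{n+1})-C_1$. Indeed, any $b$ with $\det\Omega(a,b)=1$ satisfies $b\ge t_{n+1}$. In each block, select points at which $\ell$ takes the values $\ell(t_n),\ell(t_n)+2,\dots$ that are less than $\ell(t_{n+1})-C_1$. Proposition \ref{lower} applies to all selected points together, so their number is $\lesssim E(\Hh)$. Hence $\sum_n(\ell(t_{n+1})-\ell(t_n)-C_1)_+\lesssim E(\Hh)$. Now use \eqref{Dl}.
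\end{proof}

\subsection{An upper bound for the entropy}
\begin{Prop}\label{upper}
We have $\int_{-1/8}^{1/8}\Lambda\,dx\lesssim\B(\Hh)$.
\end{Prop}
\begin{proof}
Take a chain of finite total cost $B$. Put
\[
a_n=\psi_{n-1}(t_n,\cdot),\qquad b_n=\psi_n(t_n,\cdot),\qquad d_n=\min\Bigl(1,\sup_{\D_{1/4}}d(a_n,b_n)\Bigr).
\]
Then $\sum d_n^2\lesssim B$. Fix $n_0<0$ with $a_{n_0}\equiv i$, and let $N\ge1$. Let $g$ solve \eqref{ric} with $g(t_N,\cdot)=b_N$, and put $g_n=g(t_n,\cdot)$. For $y\ge0$ and $n\le N$, the values of $g_n$ lie in $\C^+$.

For real $z$ we have $\lambda(g_n,b_n)=\lambda(g_{n+1},a_{n+1})$ and $\lambda(g_0,i)=\lambda(g_{n_0},i)$. Consequently,
\begin{equation}\label{tele}
\lambda(g_0,i)=\sum_{n=n_0}^N\bigl(\lambda(g_n,a_n)-\lambda(g_n,b_n)\bigr)=\sum_{n=n_0}^N\lambda(a_n,b_n)+2V
\end{equation}
on $(-\frac14,\frac14)$, where, with $a^\sharp(z)=\overline{a(\bar z)}$,
\[
V=\sum_{n=n_0}^N\log|\kappa_n|,\qquad\kappa_n=\frac{(g_n-a_n^\sharp)(b_n-b_n^\sharp)}{(g_n-b_n^\sharp)(b_n-a_n^\sharp)} .
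\]
The function $V$ is harmonic in $\D_{1/4}^+$ and continuous up to the open diameter.

We estimate $V$ for $y>0$. Integrating along a hyperbolic geodesic, we have
\[
\log\kappa_n=\int_{b_n}^{g_n}\Bigl(\frac1{\alpha-a_n^\sharp}-\frac1{\alpha-b_n^\sharp}\Bigr)d\alpha .
\]
The integrand is at most $2/\Im\alpha$ in modulus. It is also the integral of $(\alpha-\alpha')^{-2}d\alpha'$ along the geodesic from $b_n^\sharp$ to $a_n^\sharp$ in the lower half-plane, where $|\alpha-\alpha'|^2\ge4\Im\alpha\,|\Im\alpha'|$. So the integrand is at most $2d_n/\Im\alpha$. Thus $|\log|\kappa_n||\le2d_n\delta_n$, where $\delta_n=d(g_n,b_n)$.

We have $\delta_N=0$. For $n<N$, Lemma \ref{block} gives both $\delta_n\lesssim1/y$ and $\delta_n\le(1-cy)\,d(g_{n+1},a_{n+1})$. Hence
\[
\delta_n\le(1-cy)\delta_{n+1}+Cd_{n+1}/y .
\]
By Young's inequality, $\|\{\delta_n\}\|_{\ell^2}\lesssim y^{-2}\sqrt B$. Therefore $|V|\lesssim By^{-2}$.

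Integrate \eqref{tele} against a fixed smooth $\phi\ge0$ that is supported in $[-\frac15,\frac15]$ and equals one on $[-\frac18,\frac18]$. Lemma \ref{harm} gives $\int_{-1/8}^{1/8}\lambda(g_0,i)\,dx\lesssim B$, uniformly in $N$.

Now let $N\to\infty$. By Lemma \ref{block}, $d(g_0,m)\lesssim y^{-1}(1-cy)^{N-1}\to0$ in $\D_{1/4}^+$. So the Cayley transforms of $g_0$ converge boundedly to that of $m$. By Green's formula, their boundary values converge as distributions, and hence weakly in $L^2(-\frac18,\frac18)$. The functional $f\mapsto-\int\log(1-|f|^2)$ on $\{|f|\le1\}$ is convex, and it is lower semicontinuous in norm by Fatou's lemma. It is therefore weakly lower semicontinuous, and $\int_{-1/8}^{1/8}\Lambda\,dx\lesssim B$.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}
We will use the following consequence of \eqref{Dl}.
\begin{itemize}
\item[$(*)$] If each $\psi_n$ stays within a bounded distance of $\omega_n$, then the cost of the jump at $t_{n+1}$ is $\lesssim\log D_n$.
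\end{itemize}

\begin{Prop}\label{glue}
We have $\B(\Hh)\lesssim\G_k(\Hh)$.
\end{Prop}
\begin{proof}
Call $n$ \emph{good} if $\gamma_k(\Delta_n)\le\gamma_*$, where $\gamma_*>0$ is small and depends only on $k$.

Let $n$ be good, and put $\gamma=\gamma_k(\Delta_n)$. By Lemma \ref{elem}, $s_n\le5\gamma$ and $D_n\le9$. Take minimizing functions $f_0,\dots,f_k$, so that $|f_0|\le\gamma$ and $|f_l|\le\gamma^l$. For $P=\sum_{l=0}^kf_l\zeta^l$, equations \eqref{rec} give
\[
\zeta(\sigma+2\tau P+\bar\sigma P^2)-P'=2\tau f_k\zeta^{k+1}+\bar\sigma\sum_{\substack{l,\nu\le k\\l+\nu\ge k}}f_lf_\nu\zeta^{l+\nu+1}.
\]
The right-hand side is $O(\gamma^k\tau)$ for $|z|\le1$. Let $f$ be the solution of \eqref{disc} that equals $P$ at $t_n$. By Gronwall's inequality,
\[
f=P+O(\gamma^k)=O(\gamma),\qquad t\in\Delta_n,\quad|z|\le1 .
\]
Denote by $\psi^{(n)}$ the corresponding solution of \eqref{ric} on $\Delta_n$.

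A change of frame replaces $f$ by $\Phi(f)$, where $\Phi$ is an automorphism of $\D_1$. By the Schwarz--Pick lemma, $\Phi(f)=\Phi(P)+O(\gamma^k)$. The function $\Phi(P)$ is analytic and bounded by one for $|z|<c/\gamma$. By Cauchy's estimates, we obtain the following property.
\begin{itemize}
\item[$(**)$] In every frame and for every $t\in\Delta_n$, the Cayley transform of $\psi^{(n)}(t,\cdot)$ differs in $\D_1$ from a polynomial of degree less than $k$ by $O(\gamma_k(\Delta_n)^k)$.
\end{itemize}

Suppose that $n$ and $n+1$ are both good, and now put $\gamma=\gamma_k(\Delta_n)+\gamma_k(\Delta_{n+1})$. Let $f$ and $\tilde f$ be the Cayley transforms of $\psi^{(n)}$ and $\psi^{(n+1)}$ in the frame of $\Delta_n$. By Lemma \ref{elem}(c), $d(\omega(\Delta_n),\omega(\Delta_{n+1}))\lesssim\gamma$. So $f$ and $\tilde f$ are $O(\gamma)$ on $[t_{n+1},t_{n+2}]$. On this block, $g=f-\tilde f$ solves $g'=\zeta(2\tau+\bar\sigma(f+\tilde f))g$, and $\int2\tau=1$. Hence
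\[
g(t_{n+2})=\bigl(e^\zeta+O(\gamma)\bigr)g(t_{n+1}),\qquad|\zeta|\le1 .
\]
Let $q_1,q_2$ be the polynomials in $\zeta$ that approximate $g(t_{n+1})$ and $g(t_{n+2})$ according to $(**)$. In the uniform norm on $|\zeta|\le1$,
\[
\|q_2-e^\zeta q_1\|\lesssim\gamma^k+\gamma\|q_1\| .
\]
Since $e^\zeta$ is not rational, the left-hand side is a norm on the finite-dimensional space of pairs $(q_1,q_2)$. It is therefore $\gtrsim\|q_1\|$. For small $\gamma_*$ we conclude that $\|q_1\|\lesssim\gamma^k$. Thus $|g(t_{n+1})|\lesssim\gamma^k$ for $|\zeta|\le1$, and in particular for $z\in\D_{1/4}$.

Define a chain by taking $\psi_n=\psi^{(n)}$ on $[t_n,t_{n+1}]$ for good $n$, and the solution of Lemma \ref{elem}(b) otherwise. For $n\le-2$ we have $\gamma_k(\Delta_n)=0$ and $\psi_n\equiv i$. If $n$ and $n+1$ are good, the cost at $t_{n+1}$ is $\lesssim\gamma_k(\Delta_n)^{2k}+\gamma_k(\Delta_{n+1})^{2k}$. In the other cases we use $(*)$. If $n$ is not good, then $\log D_n\lesssim\gamma_k(\Delta_n)^{2k}\log D_n$. If $n$ is good and $n+1$ is not, then $\log D_n\lesssim1\lesssim\gamma_k(\Delta_{n+1})^{2k}$. Summation over $n$ completes the proof.
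\end{proof}

\begin{Prop}\label{multi}
We have $\G_k(\Hh)^{1/2}\lesssim\sum_{j\ge0}2^{-jk}E(2^j\Hh)^{1/2}$.
\end{Prop}
\begin{proof}
Since $\gamma_k\le1$, we have
\[
\G_k(\Hh)\le C\sum_n\gamma_k(\Delta_n)^{2k}+\sum_n(\log D_n-C)_+.
\]
By Lemma \ref{sums} and Minkowski's inequality, it suffices to prove that
\begin{equation}\label{point}
\gamma_k(\Delta_n)^k\lesssim S,\qquad S=\sum_{j\ge0}2^{-jk}\eps_{j,n}.
\end{equation}
We may assume that $\eps_{0,n}$ is smaller than any prescribed absolute constant. Lemma \ref{prop} on $[t_n,t_{n+1}]$ and \eqref{Dl} then show that $D_n\le K$ for an absolute $K$. So Lemma \ref{prop} applies on all of $\Delta_n$. Let $\psi$ be the solution it provides.

Fix $t\in\Delta_n$, and work in the frame of $\Delta_n$. Let $g_0$ be the Cayley transform of $\psi(t,\cdot)$. For $j\ge1$, let $g_j(z)$ be the Cayley transform of $F_j(2^{-j}z)$, where $F_j$ is a minimizer for $\eps_{2^j\Hh}(t)$. In the disc $|z|<\frac32\cdot2^j$, the function $g_j$ is analytic and bounded by one. There it differs from the Cayley transform of $\Psi_t$ by $O(\eps_{j,n}|2^{-j}y|^{-8})$. By Lemma \ref{remove},
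\[
|g_j-g_{j+1}|\lesssim\eps_{j,n}+\eps_{j+1,n}\quad\text{in }\D_{2^j}.
\]
For $l\ge1$, the $l$-th Taylor coefficient of $g_j$ is at most $2^{-jl}$ in modulus, so it tends to zero as $j\to\infty$. Let $f_l(t)$ be the $l$-th Taylor coefficient of $g_0$ in the variable $\zeta=-i\sqrt{D_n}\,z$. Telescoping and Cauchy's estimates give
\[
|f_l(t)|\lesssim\sum_{j\ge0}2^{-jl}\eps_{j,n},\qquad1\le l\le k .
\]
For $l=k$, the sum is $S$. For $l<k$, it is at most $\sum_j2^{-jl}\min(1,2^{jk}S)\lesssim S^{l/k}$. The functions $f_l$ satisfy \eqref{rec}, so \eqref{point} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Put $c_j=2^j(\rho(2^j)-\rho(2^{j+1}))$. Since $\rho$ decreases to zero,
\[
\rho(2x)\le\sum_{j:\,2^j\ge x}2^{-j}c_j\le\rho(x),\qquad x>0 .
\]
Propositions \ref{upper} and \ref{glue} give $\G_k(2^j\Hh)\gtrsim2^{-j}\int_{|x|\le2^{j-3}}\Lambda\,dx$. Hence
\[
\sum_jc_j\G_k(2^j\Hh)\gtrsim\int_\R\Lambda(x)\rho(16x)\,dx\gtrsim\K_\rho .
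\]
In the other direction, for $l\ge0$ we have
\[
\sum_jc_jE(2^{j+l}\Hh)\le2^{-l}\int_\R\Lambda(x)\rho(2^{-l-3}x)\,dx\lesssim2^{l(p-1)}\K_\rho .
\]
By Proposition \ref{multi} and Minkowski's inequality,
\[
\Bigl(\sum_jc_j\G_k(2^j\Hh)\Bigr)^{1/2}\lesssim\sum_{l\ge0}2^{-lk}\,2^{l(p-1)/2}\K_\rho^{1/2}\lesssim\K_\rho^{1/2},
\]
because $p<2k+1$. This proves \eqref{gen}.

For $\rho=\min(1,|x|^{-p})$, we have $c_j=0$ if $j<0$ and $c_j=(1-2^{-p})2^{-j(p-1)}$ if $j\ge0$. Criterion \eqref{main} now follows from Lemma \ref{adm}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
The first inequality in \eqref{loc} is Proposition \ref{upper}. For the second, assume that $E=E(\Hh)<\infty$. Fix a small absolute $\eps_*\in(0,\eps_1]$. If $\eps(t_n)\le\eps_*$, let $\psi_n$ be the solution given by Lemma \ref{prop} on $[t_n,t_{n+1}]$. Otherwise take the solution of Lemma \ref{elem}(b).

Suppose that $\eps(t_{n-1})$ and $\eps(t_n)$ are both at most $\eps_*$. In $\D_{3/2}$, the functions $\psi_{n-1}(t_n,\cdot)$ and $\psi_n(t_n,\cdot)$ are within $O((\eps(t_{n-1})+\eps(t_n))|y|^{-8})$ of $\Psi_{t_n}$ in the metric $\ph$. By Lemma \ref{remove}, the cost at $t_n$ is $\lesssim\eps(t_{n-1})^2+\eps(t_n)^2$. By Lemma \ref{sums}, these costs add up to $O(E)$, and the number of remaining jumps is $O(E)$. Their total cost is also $O(E)$, by $(*)$ and the second estimate in Lemma \ref{sums}.

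As $n\to-\infty$, we have $\eps(t_n)\to0$, and $\Psi_{t_n}=i$ in the lower half-plane. By Montel's theorem, $\psi_n(t_n,\cdot)\to i$ uniformly in $\D_{1/4}$. So we can replace all $\psi_n$ with very negative $n$ by $i$ at an arbitrarily small extra cost. This proves \eqref{loc}.

The substitution $\xi=M(\cdot,x)\tilde\xi$ turns the system for $\Hh$ at the point $x+Rz$ into the system for $\Hh_{x,R}$ at $z$. It preserves initial values and square integrability. Hence $\Hh_{x,R}$ is singular, and its Weyl--Titchmarsh function is $m(x+Rz)$. It equals $RI$ for $t<0$. It is also proper: if $\Hh M(\cdot,x)e=0$ on a ray, then $M(\cdot,x)e$ is constant there. Apply \eqref{loc} to $\Hh_{x_\nu,R_\nu}$, multiply by $R_\nu\rho(x_\nu)$, and sum over $\nu$. This gives the comparison with $\K_\rho$, and Lemma \ref{adm} gives the criterion.

It remains to construct an adapted sequence. For $x\in U$, let $100R(x)$ be the supremum of those $r\le1$ for which $(x-r,x+r)\subset U$ and $\sup\rho\le2\inf\rho$ on this interval. The function $R$ is positive on $U$ and Lipschitz with constant $1/100$. Take a maximal disjoint family among the open intervals with centre $x\in U$ and radius $R(x)/32$. Let $x_\nu$ be their centres, and put $R_\nu=R(x_\nu)$. Maximality gives the covering property. If $|x-x_\nu|\le8R_\nu$, then $R_\nu\sim R(x)$, so disjointness bounds the overlap. \qed

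\medskip
We now show that the restriction on $p$ in Theorem \ref{t2} cannot be relaxed.

\begin{Prop}\label{sharp}
Let $k\ge1$ and $p=2k+1$. There is a diagonal Hamiltonian with $\det\Hh=1$ and $\frac12I\le\Hh\le2I$ such that $\int_\R\frac{\log w}{1+|x|^p}\,dx>-\infty$, but the series \eqref{main} diverges.
\end{Prop}
\begin{proof}
Let $B_0$ be the Hamiltonian $\diag(2,\frac12)$ on a unit interval. Let $B_{l+1}$ consist of $B_l$ followed by a copy of $B_l$ with $h_1$ and $h_2$ interchanged. Denote by $Y_l$ the flow of \eqref{ric} across $B_l$ in Cayley coordinates. For small $f$ and $z$, we have $Y_l(f)=Y_l(0)+(1+O(z))f$. The interchanged copy acts by $f\mapsto-Y_l(-f)$. Hence $Y_{l+1}(0)=O(z)Y_l(0)$, and so $Y_k(0)=O(z^{k+1})$.

Define $\eta_n$ by $\eta_n^{2k}=1/(n\log^2n)$, $n\ge3$. Let $\Hh=I$ outside the intervals $[4n,4n+\eta_n]$. On each of these intervals, let $\Hh$ be $B_k$ with its argument rescaled to fit. Put $\delta=2^{-j}\le1$. The blocks of $2^j\Hh$ have lengths in $[\delta/2,\delta]$, and the determinants $D$ of its double blocks are at most $16$. A double block meets at most one of our intervals. If it meets none, its oscillation numbers vanish.

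Consider one interval, of length $\eta$, and the solution $f$ that vanishes to the left of it. For $1\le l\le k+1$, the $l$-th Taylor coefficient of $f$ in $z$ is $O(\eta^l)$ for all $t$. On the interval this follows by scaling, and to the right of it from $Y_k(0)=O(z^{k+1})$. A change of frame preserves these bounds. So for $\delta\ge\eta$ we have $\gamma_{k+1}\lesssim\eta/\delta$ on the $O(1)$ double blocks that meet the interval. For $\delta<\eta$, there are $O(\eta/\delta)$ such double blocks. The contribution of the interval to $\sum_j\delta^{2k}\G_{k+1}(2^j\Hh)$ is therefore $O(\eta^{2k})$. Since $\sum\eta_n^{2k}<\infty$, Theorem \ref{t2} with $k+1$ in place of $k$ shows that the logarithmic integral converges.

For $\delta\ge2\eta$, the interval lies in some double block $\Delta$. The matrix $\Omega(\Delta)$ is scalar, and $\gamma_k(\Delta)\ge\beta(\Delta)/5\gtrsim\eta/\delta$. So for small $\eta$ the contribution to \eqref{main} is $\gtrsim\eta^{2k}\log(1/\eta)$. The sum of these contributions over $n$ diverges.
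\end{proof}

\section{Determinants and proof of Theorem \ref{t1}}
The determinant $D_n$ controls $\int\sigma$ only at the middle point of $\Delta_n$, whereas $\beta(\Delta_n)$ involves all points. The next lemma bridges this gap by passing to a finer scale. We say that two intervals \emph{overlap} if their intersection has positive length.

\begin{Lem}\label{scale}
Let $L\ge2$, and let $\Delta$ be a double block of $\Hh/L$. Let $\beta^*$ and $s^*$ be the largest values of $\beta(\Delta_n)$ and $s(\Delta_n)$ over those $n$ for which the block $[t_n,t_{n+1}]$ of $\Hh$ overlaps $\Delta$. Then
\[
\beta(\Delta)\le C\beta^*/L+CL\bigl(s(\Delta)+s^*\bigr)
\]
with an absolute constant $C$.
\end{Lem}
\begin{proof}
Since $\beta\le1/2$, we may assume that $s(\Delta)\le1/4$ and $s^*\le c/L$ with a small absolute $c$. Then $2L\le\sqrt{\det\Omega(\Delta)}\le3L$ by Lemma \ref{elem}(c). The function $\sqrt{\det}$ is superadditive on nonnegative $2\times2$ matrices. So at most $3L+2$ blocks of $\Hh$ overlap $\Delta$.

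For these blocks, $d(\omega_n,\omega_{n+1})\lesssim s^*$. In the frame of the first of them, we therefore have
\[
\Omega(t_n,t_{n+1})=I+O(Ls^*),\qquad\Omega(\Delta_n)=2I+O(Ls^*).
\]
By the definition of $\beta(\Delta_n)$, the integral of $\Hh$ over any subinterval of such a block has traceless part $O(\beta^*+Ls^*)$.

A subinterval of $\Delta$ consists of $O(L)$ whole blocks and at most two partial ones. So the integral of $\Hh$ over it has traceless part $O(\eta)$, where $\eta=\beta^*+L^2s^*$. In particular, $\Omega(\Delta)=\varkappa(I+O(\eta/L))$ with a scalar $\varkappa\ge2L$. If $\eta/L$ is small, normalization by $\Omega(\Delta)$ gives $\beta(\Delta)\lesssim\eta/L$. Otherwise this bound is trivial.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
Let $\Gamma_j$ be the sum of $\beta(\Delta)^2$ over the double blocks of $2^j\Hh$, and put $\Dd_j=\Dd(2^j\Hh)$. By Lemma \ref{elem}, we have $\log(D_n/4)\sim s_n^2\log D_n$ and $s_n\le\beta(\Delta_n)\sim\gamma_1(\Delta_n)$. Hence
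\[
\Dd_j\lesssim\G_1(2^j\Hh)\lesssim\Gamma_j+\Dd_j .
\]
By Theorem \ref{t2} with $k=1$, it remains to prove that $\sum_{j\ge0}2^{-j(p-1)}\Gamma_j\lesssim\widetilde\K_p(\Hh)$.

Let $\Gamma_j^N$ be the supremum of the sums of at most $N$ terms of $\Gamma_j$. Then $S_N=\sum_{j\ge0}2^{-j(p-1)}\Gamma_j^N$ is finite, because $p>1$. Take $L=2^l$, $l\ge1$. A block of $2^{j+l}\Hh$ contains no block of $2^j\Hh$, so it overlaps at most three double blocks of $2^j\Hh$. Lemma \ref{scale} now gives
\[
\Gamma_j^N\le CL^{-2}\,\Gamma_{j+l}^N+CL^2(\Dd_j+\Dd_{j+l}).
\]
Multiplying by $2^{-j(p-1)}$ and summing, we obtain
\[
S_N\le CL^{p-3}S_N+2CL^{p+1}\widetilde\K_p(\Hh).
\]
Since $p<3$, we can fix $L$ with $CL^{p-3}\le1/2$. Then $S_N\lesssim\widetilde\K_p(\Hh)$, and we let $N\to\infty$. \qed

\section{Krein strings and proof of Theorem \ref{t4}}
We use the following correspondence from \cite{KWW}, see also \cite[Section 6]{BD1}. Parametrize the completed graph of $\M$ as $t\mapsto(\int_0^th_2,\int_0^th_1)$, where $h_1+h_2=1$. Let $q$ be the principal Weyl--Titchmarsh function of the string. Then $\Hh=\diag(h_1,h_2)$ has the Weyl--Titchmarsh function $m(z)=zq(z^2)$. Under our assumptions on the string, $\Hh$ is singular and proper.

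\medskip
\noindent{\bf Proof of Theorem \ref{t4}.}
Taking boundary values, we see that $w(x)$ is a constant multiple of $|x|v(x^2)$. After a change of variables, the integral in Theorem \ref{t4} differs from the one in Theorem \ref{t1} by a finite constant.

The series in Theorem \ref{t4} is $\widetilde\K_p(\Hh)$ without the terms with $n=-1$. For $2^j\Hh$, this term equals $\lambda(i,\omega_0)$. By Lemma \ref{block}, $d(\omega_0,m(2^ji))\lesssim1$. By the Schwarz--Pick lemma, $d(m(2^ji),m(i))\le j\log2$. So the omitted terms grow at most linearly in $j$ and do not affect convergence. \qed

\medskip
The following application shows how the criterion depends on $p$. For $p=2$, it agrees with the finite total mass condition found in \cite[Section 6]{BD1}.

\begin{Prop}
Attach point masses $\eta_n\in(0,1]$ at the points $4n$, $n\ge1$, of the string $\M(x)=x$. For $1<p<3$, the integral in Theorem \ref{t4} converges if and only if $\sum\eta_n^{p-1}<\infty$.
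\end{Prop}
\begin{proof}
Apply Theorem \ref{t2} with $k=1$. For a diagonal Hamiltonian,
\[
2\beta([a,b])=\max_{a\le t\le b}\left|\frac{\int_a^th_1}{\int_a^bh_1}-\frac{\int_a^th_2}{\int_a^bh_2}\right| .
\]
Let $\delta=2^{-j}\le1$. A double block of $2^j\Hh$ covers a piece of the string of length at most $2\delta$. It contributes to $\G_1$ only if it overlaps the interval corresponding to a point mass $\eta$. Such an interval contains no block. Hence it lies in some double block and overlaps at most three.

On these double blocks, $\beta\lesssim\min(1,\eta/\delta)$ and $D\lesssim1+\eta/\delta$. So the mass contributes $O(\eta^{p-1})$ to \eqref{main}. At the scale $\eta\le\delta<2\eta$, a double block containing the mass has $\beta\gtrsim1$. This gives the matching lower bound.
\end{proof}

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{adm}.}
Since $\Im m>0$, the function $a=|m+i|^{1/2}\ge1$ is integrable against $(1+x^2)^{-1}dx$, see \cite[Chapter III]{Garnett}. Apply the inequality $b\log a\le a+b\log^+b$ with $b=(1+x^2)\rho$. It gives $\int\rho\log|m+i|\,dx<\infty$. Both claims now follow from $\log w=2\log|m+i|-\log4-\Lambda$. \qed

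\medskip
\noindent{\bf Proof of Lemma \ref{harm}.}
Fix a small $y_0=y_0(R,R')$. For $0<y\le y_0$, put $g(y)=\int V(x+iy)\phi(x)\,dx$. By harmonicity, $g^{(6)}(y)=-\int V(x+iy)\phi^{(6)}(x)\,dx$. Hence $|g^{(6)}(y)|\lesssim B\|\phi\|_{C^6}\,y^{-5}$. By interior estimates, the derivatives of $g$ of order at most five at $y_0$ are $O(B\|\phi\|_\infty)$. In Taylor's formula at $y_0$, the remainder is $\frac1{5!}\int_y^{y_0}g^{(6)}(s)(s-y)^5\,ds$. Its integrand is $O(B\|\phi\|_{C^6})$, so we can let $y\to0$ by dominated convergence. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{remove}.}
Let $r=(R+R')/2$. On the circle $|z|=r$ we have $|r^2-z^2|=2r|y|$. The first claim follows from the maximum principle for $(r^2-z^2)^8g$. For the second, fix $z_0\in\D_{R'}$, and apply an isometry of $\C^+$ so that $F_1(z_0)=i$. Then use the first claim for the difference of the Cayley transforms of $F_1$ and $F_2$. \qed

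\medskip
\noindent{\bf Proof of Lemma \ref{stab}.}
We claim that $Q(q)\gtrsim1$ in $\D_{R'}$ if $\delta_0$ is small. Otherwise there is a sequence of examples with $\delta\to0$ and $\inf_{\D_{R'}}Q(q)\le o(1)$. By Montel's theorem, a subsequence of the functions $q$ converges locally uniformly in $\D_R$ to some $q_\infty$. We have $|q_\infty|\ge1/A$ and $Q(q_\infty)\ge0$ off the real axis, and by continuity everywhere. Moreover, $Q(q_\infty)$ is positive at one point of $\overline{\D_{R'}}$ and zero at another. This contradicts the open mapping theorem for the meromorphic function $[q_\infty]$.

The claim and \eqref{vec} give $d([q],i)\lesssim1$ and $|W(\bar\xi,q)|\gtrsim1$. Finally,
\[
\ph([q],[\xi])=\frac{|W(\xi-q,q)|}{|W(\bar\xi,q)|}\lesssim\delta|y|^{-8}.
\]
This completes the proof. \qed

\end{document}
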